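\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\DF}{{\cal D}F}
\newcommand{\T}{{\cal T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\KV}{\tilde{\pi}_0V{\rm Diff}(F,\partial)}
\newcommand{\Rhom}{{\rm Hom}\bigl(H_n(F,\partial F),\,S\pi_n(SO(n))\bigr)}
\newcommand{\lra}{\longrightarrow}
\newcommand{\vf}{\varphi}

\title{Framed spheres\\ and the kernel of the variation operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=2mm

\begin{abstract}
We give a short proof of the theorem of Kauffman and Krylov which
describes, up to pseudo-isotopy, the diffeomorphisms with trivial
variation of a parallelizable $2n$-dimensional handlebody, $n\geq 2$.
The known proof rests on Kreck's computation of the mapping class groups
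of highly connected manifolds. We replace that computation by an isotopy
of $n$-spheres in a product neighborhood of the double, and we treat
dimension four together with the higher dimensions.
\end{abstract}

\section{Introduction and the Result}

A diffeomorphism $\vf$ of a compact manifold $F$ which is the identity
on $\partial F$ determines a closed manifold
$F_\vf\cup(\partial F\times D^2)$, where $F_\vf$ is the mapping torus.
This is the open book with page $F$ and monodromy $\vf$. The best known
examples come from isolated singularities of complex hypersurfaces
\cite{MilSing}. In this paper the page is a parallelizable handlebody
$$
F=D^{2n}\cup\bigsqcup_{i=1}^{\mu}(D^n_i\times D^n),\qquad n\geq 2,
$$
and the homology of the open book is then governed by the {\it variation}
$$
\Var(\vf): H_n(F,\partial F)\lra H_n(F),\qquad [z]\longmapsto[\vf(z)-z].
$$
Durfee and Kauffman \cite{DK}, and later Stevens \cite{Stev}, proved
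periodicity in $k$ for simple open books with monodromy $\vf^k$ when
some power of $\vf$ has zero variation. Kauffman and Krylov \cite{KK}
explained and extended these results by computing the group $\KV$ of
pseudo-isotopy classes, relative to $\partial F$, of diffeomorphisms
with zero variation. They start from the following result
(\cite{Kreck}, Theorems 1 and 2). In it $\Theta_{2n+1}$ is the group of
homotopy spheres and $S\pi_n(SO(n))$ is the image of
$S:\pi_n(SO(n))\to\pi_n(SO(n+1))$.

{\bf Theorem I} (Kreck). {\it Let $M^{2n}$ be a closed
$(n-1)$-connected manifold which bounds a parallelizable manifold, and
let $\tilde\pi_0S{\rm Diff}(M)$ be the group of pseudo-isotopy classes of
diffeomorphisms acting trivially on $H_*(M)$. This group is zero for
$n=2$, and for $n\geq3$ there is an exact sequence}
$$
0\to\Theta_{2n+1}\lra\tilde\pi_0S{\rm Diff}(M)\stackrel{\chi}{\lra}
{\rm Hom}\bigl(H_n(M),\,S\pi_n(SO(n))\bigr)\to0 .
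$$

Kreck's proof uses surgery on $(2n+2)$-manifolds built from the mapping
torus, with a separate argument for $n=2$. In \cite{KK} Theorem I is
applied to the double of $F$, together with Kreck's extension criterion
and the results of Kosinski and Wall on inertia groups. The outcome is
the theorem below, which has since been used in \cite{Kryl} and
\cite{KRW}. The case $n=2$ is also covered by the work of Orson and
Powell \cite{OP}, which uses modified surgery. We prove the theorem
without any of these results.

\noindent{\bf Theorem 3} (Kauffman and Krylov). {\it The group $\KV$ is
trivial for $n=2$. For $n\geq3$ there is a central extension}
$$
0\to\Theta_{2n+1}\stackrel{\iota_r}{\lra}\KV
\stackrel{\chi_r}{\lra}\Rhom\to0 .
$$

The idea is as follows. To find a pseudo-isotopy we must extend a
diffeomorphism $h$ of $\partial W$ over $W=F\times I$. The belt spheres
of $W$ lie in the middle dimension of $\partial W$, where they are hard
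to move. In $\partial W\times\R$ they can be put at different heights
and moved one at a time, and only their framings prevent $h\times1$
from fixing a neighborhood of them. Surgery on these spheres turns the
cylinder over $\partial W$ into $W\#(-W)$. So if the framings agree,
then $h$ extends over $W\#(-W)$, and it remains to close up the second
summand to a homotopy sphere.

Besides general position, isotopy extension, and the uniqueness of
disks, collars and tubular neighborhoods, we use three classical facts.

\begin{itemize}
\item[(A)] Homotopic embeddings of $S^p$ in a simply connected
$(2p+1)$-manifold without boundary are isotopic if $p\geq2$. All
embeddings of $S^p$ in $\R^{2p}$ are isotopic if $p\geq4$. (See
\cite{Haef}, and also \cite{KST} for $p=2$.)

\item[(B)] The relative $h$-cobordism theorem \cite{Smale}. Let $W$ be
compact, $\dim W\geq6$, and
$\partial W=A_0\cup(\partial A_1\times I)\cup A_1$. If $W,A_0,A_1$ are
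simply connected and both inclusions $A_j\subset W$ are homology
equivalences, then the inclusion of $(\partial A_1\times I)\cup A_1$
extends to a diffeomorphism $A_1\times I\to W$.

\item[(C)] For $n\geq3$, the map
$\psi\mapsto\Sigma_\psi=D^{2n+1}\cup_\psi D^{2n+1}$ is an isomorphism
from the group of pseudo-isotopy classes of diffeomorphisms of $D^{2n}$,
relative to the boundary, to the group $\Theta_{2n+1}$ of oriented
diffeomorphism classes of homotopy spheres. Every homotopy $5$-sphere is
diffeomorphic to $S^5$. (See \cite{Smale}, \cite{KerMil}.)
\end{itemize}

\noindent\underline{Remark}: Several ingredients have earlier sources.
Our framing invariant is Kreck's $\chi$ evaluated on the belt spheres.
Describing a diffeomorphism by framings and by a reglued homotopy sphere
goes back to the work of Levine \cite{Levine} and Sato \cite{Sato} on a
single product $S^p\times S^q$, which is the closest in method to ours.
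The same regluing detects $\Theta_{2n+1}$ in \cite{GRW}. Part (a) of
Lemma 2 is the observation behind Proposition 1 of \cite{Kryl}, and part
(b) reproves the case of Theorem 1 of \cite{KK} that we need. Twists
like those of \S2.3 appear in \cite{Wall} and \cite{KK}, and the
argument for centrality is standard (cf.\ \cite{Kran}). What we have not
seen elsewhere is the proof of Theorem 2, and the use of (B) in place of
inertia groups to show that $\chi_r$ is onto.

In \S3, which is not needed for Theorem 3, we recover the periodicity of
open books for odd $n$.

All manifolds are smooth and oriented, homology is integral, $I=[0,1]$,
and $\simeq$ denotes diffeomorphism. Diffeomorphisms of $F$ are taken to
be the identity near $\partial F$, and pseudo-isotopies to be the
identity near $\partial F\times I$. By uniqueness of collars this does
not change the group. For $n\geq3$ one may read isotopy for
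pseudo-isotopy by Cerf's theorem \cite{Cerf}, which plays no part in the
proof.

\section{Diffeomorphisms with trivial variation}

\subsection{Double of the handlebody $F$}

Let $W=F\times I$, with the corners rounded. Its boundary is the double
$\DF$. It is the union of $F=F\times\{0\}$ and
$F_+=(\partial F\times I)\cup(F\times\{1\})$. The cocores
$d_i=\{0\}\times D^n$ of the handles form a basis of
$H_n(F,\partial F)$. The handlebody $W$ has one $0$-handle and $\mu$
handles of index $n$, with cocores $d_i\times I$ and pairwise disjoint
belt spheres
$$
S_i:=\partial(d_i\times I)\subset\DF .
$$
We orient $S_i$ by its subset $d_i\times\{0\}$.

\begin{lem}
$W$ is a boundary connected sum of $\mu$ copies of $S^n\times D^{n+1}$,
and $d_i\times I$ is the fiber $\{*\}\times D^{n+1}$ of the $i$-th copy.
\end{lem}
\begin{proof}
The attaching spheres of the handles form a link of $(n-1)$-spheres in
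$S^{2n}$, which is trivial by general position. Hence $W$ is a boundary
connected sum of linear $D^{n+1}$-bundles over $S^n$ with the cocores as
fibers. These bundles are stably trivial because $W$ is parallelizable.
Their rank exceeds $n$, so they are trivial.
\end{proof}

Thus $\DF$ is a connected sum of copies of $S^n\times S^n$, and there is
a standard splitting
$$
S^{2n+1}=W\cup_{\DF}W',
$$
where $W'$ is a boundary connected sum of copies of $D^{n+1}\times S^n$.
We fix a product neighborhood $\DF\times\R\subset S^{2n+1}$ whose
coordinate $t$ increases as one leaves $W$.

Let $\T$ be the group of all diffeomorphisms of $\DF$ which induce the
identity on $H_*(\DF)$. For a diffeomorphism $f$ of $F$, let $\tilde f$
be its extension to $\DF$ by the identity of $F_+$.

\begin{lem}
{\rm(a)} $f$ is pseudo-isotopic to the identity if and only if
$\tilde f$ extends to a diffeomorphism of $W$.

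\noindent{\rm(b)} The following are equivalent: $\Var(f)=0$;
$\tilde f\in\T$; every $\tilde f(S_i)$ is null-homologous in $W$.
\end{lem}
\begin{proof}
(a) A pseudo-isotopy from $f$ to the identity is such an extension.
Conversely, an extension can be made a product on a collar. It is then
the identity near $\partial F\times I$, so it is a pseudo-isotopy.

(b) Let $p:\DF\to F$ be the restriction of the projection $W\to F$. By
Lemma 1 the classes $[S_i]$ span the kernel of $p_*$ in degree $n$. So
$H_n(\DF)$ is generated by the $[S_i]$ and by classes in $F\times\{1\}$,
and $\tilde f$ fixes the latter. The three conditions are now equivalent
because
$$
\tilde f_*[S_i]=[S_i]+\Var(f)[d_i]\ \hbox{ in }H_n(\DF),\qquad
p_*\tilde f_*[S_i]=\Var(f)[d_i]\ \hbox{ in }H_n(F).
$$
\end{proof}

\begin{dfn}
For $h\in\T$ let $\Sigma(h):=W\cup_hW'$, where $x\in\partial W$ is glued
to $h(x)\in\partial W'$.
\end{dfn}

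This manifold is simply connected, and the maps from $H_*(\DF)$ in its
Mayer--Vietoris sequence are the same as for $S^{2n+1}$. So it is a
homotopy sphere. If $h$ extends over $W$, then
$\Sigma(h)\simeq S^{2n+1}$.

Fix a disk $D^{2n}$ in the interior of the $0$-handle of $F$, and let
$\psi$ be a diffeomorphism of $F$ supported in this disk. To pass from
$\Sigma(h)$ to $\Sigma(h\tilde\psi)$ one cuts a ball
$D^{2n}\times[-1,1]$ along its middle disk and reglues by $\psi$. This
turns the ball into $\Sigma_\psi$ with an open ball removed. Therefore
\begin{equation}\label{sum}
\Sigma(h\tilde\psi)\simeq\Sigma(h)\,\#\,\Sigma_\psi .
\end{equation}

\subsection{Framed spheres and extension over $F\times I$}

A {\it framed sphere} $\phi$ in a $(2n+1)$-manifold is an embedding of
$S^n$ together with a normal frame field $(v_1,\ldots,v_{n+1})$
compatible with the orientations. Twisting the frame field by
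$\gamma\in\pi_n(SO(n+1))$ gives a framed sphere $\phi\cdot\gamma$, and
up to homotopy every framing of the embedding arises in this way.
Twisting commutes with isotopies and with orientation preserving
diffeomorphisms.

We call $\phi$ {\it standard} if the embedding extends to an embedding
of $D^{n+1}$ so that $v_1,\ldots,v_n$ extend to a normal framing of the
disk and $v_{n+1}$ is the outward normal of the sphere in the disk. By
the disk theorem, any two standard framed spheres in a connected
manifold are isotopic.

\begin{lem}
If $\phi$ is standard in $S^{2n+1}$ and $\phi\cdot\gamma$ is isotopic to
$\phi$, then $\gamma=0$.
\end{lem}
\begin{proof}
Since $\pi_2(SO(3))=0$, we may assume $n\geq3$. Attaching a handle to
$D^{2n+2}$ along $\phi\cdot\gamma$ gives the $D^{n+1}$-bundle over
$S^{n+1}$ with clutching class $\pm\gamma$. By hypothesis its total
space is diffeomorphic to the one for $\gamma=0$, namely
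$S^{n+1}\times D^{n+1}\subset\R^{2n+2}$. So $\pm\gamma$ classifies the
normal bundle of an embedded $S^{n+1}\subset\R^{2n+2}$. This bundle is
trivial by (A).
\end{proof}

Let $\phi_i$ be the sphere $S_i\times\{0\}\subset\DF\times\R$, framed by
a normal framing of the disk $d_i\times I$ in $W$ followed by
$\partial/\partial t$. It is standard in $S^{2n+1}$. For $h\in\T$ we
write $h\phi_i$ for its image under $h\times1$.

The embeddings underlying $\phi_i$ and $h\phi_i$ are homologous in the
$(n-1)$-connected manifold $\DF\times\R$. Hence they are homotopic, and
by (A) they are isotopic. This gives the existence, and Lemma 3 gives
the uniqueness, in the following definition.

\begin{dfn}
For $h\in\T$, let $\gamma_i(h)\in\pi_n(SO(n+1))$ be the unique element
such that $h\phi_i$ is isotopic to $\phi_i\cdot\gamma_i(h)$ in
$\DF\times\R$.
\end{dfn}

\begin{thm}
Each $\gamma_i$ is a homomorphism $\T\to S\pi_n(SO(n))$. It vanishes on
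every $h\in\T$ which extends over $W$.
\end{thm}
\begin{proof}
Write $\sim$ for isotopy in $\DF\times\R$. For $g,h\in\T$ we have
$$
gh\phi_i\sim(g\phi_i)\cdot\gamma_i(h)\sim
\phi_i\cdot\bigl(\gamma_i(g)+\gamma_i(h)\bigr),
$$
so $\gamma_i$ is a homomorphism. If $h$ extends over $W$, take the
extension to be a product on a collar. The image of $d_i\times I$ then
shows that $h\phi_i$ is standard in $S^{2n+1}$, and $\gamma_i(h)=0$ by
Lemma 3.

It remains to locate the values of $\gamma_i$. We use the exact sequence
$$
\pi_n(SO(n))\stackrel{S}{\lra}\pi_n(SO(n+1))\stackrel{e}{\lra}
\pi_n(S^n)={\mathbb Z}.
$$
For a framed sphere in $S^{2n+1}$, the linking number with its push-off
along $v_{n+1}$ is an isotopy invariant, and twisting by $\gamma$
changes it by $\pm e(\gamma)$. For $h\phi_i$ it is the linking number of
$h(S_i)\times\{0\}$ with $h(S_i)\times\{1\}$. This is the same as for
$\phi_i$, because $h(S_i)$ is homologous to $S_i$ in $\DF$. Hence
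$e(\gamma_i(h))=0$.
\end{proof}

The main step is the converse statement.

\begin{thm}
Let $h\in\T$. If $\gamma_i(h)=0$ for all $i$ and
$\Sigma(h)\simeq S^{2n+1}$, then $h$ extends to a diffeomorphism of $W$.
\end{thm}
\begin{proof}
For each $i$ choose an isotopy from $h\phi_i$ to $\phi_i$ in
$\DF\times\R$. All of them take place in some region $|t|<c$. Raise
$h\phi_i$ to the height $2ci$, perform the translate of the $i$-th
isotopy there, and lower the result to height zero. Do this for all $i$
at once. The spheres stay disjoint in the first and last stages because
their projections to $\DF$ are disjoint, and in the middle stage because
their heights differ. So the framed link $\{h\phi_i\}$ is isotopic to
$\{\phi_i\}$.

By isotopy extension and uniqueness of tubular neighborhoods we obtain,
for large $a$, a diffeomorphism of $\DF\times[-a,a]$ which equals $h$ on
both ends and is the identity on a tubular neighborhood of the link
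$\{\phi_i\}$. Let $Y$ be the result of surgery on $\DF\times[-a,a]$
along this framed link. Extending by the identity, we get a
diffeomorphism $\Phi$ of $Y$ which equals $h$ on both boundary
components.

We claim that $Y\simeq W\#(-W)$ by a diffeomorphism which is the
identity on both copies of $\DF$. Each surgery replaces
$S_i\times D^{n+1}$ by $D^{n+1}\times S^n$. Divide the last factor into
hemispheres $D^n_\pm$ according to the sign of $t$. This divides $Y$
into two halves, which are exchanged by the reflection $t\mapsto-t$.
Each half is a collar on $\DF$ with handles $D^{n+1}\times D^n_\pm$
attached along the belt spheres $S_i$, with their belt framings. That is
the handle decomposition of $W$ turned upside down, with the $0$-handle
of $W$ left out. So $Y$ is the double of
$W\setminus{\rm int}\,D^{2n+1}$ along $S^{2n}$, as claimed.

Now glue $W'$ to the second boundary component of $Y$, using $h$ in the
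source of $\Phi$ and the identity in the target. Then $\Phi$ and the
identity of $W'$ combine to a diffeomorphism
$$
W\#(-\Sigma(h))\lra W\#(-S^{2n+1})
$$
which equals $h$ on $\partial W$. Since $\Sigma(h)\simeq S^{2n+1}$, both
manifolds are diffeomorphic to $W$ relative to the boundary.
\end{proof}

\subsection{$\KV$ as a central extension}

\begin{dfn}
For $n\geq3$ let $\iota_r(\Sigma_\psi):=[\psi]$, where $\psi$ is
supported in the fixed disk $D^{2n}\subset F$. For $[f]\in\KV$ let
$\chi_r(f)\in\Rhom$ be given on the basis $\{[d_i]\}$ by
$$
\chi_r(f)[d_i]:=\gamma_i(\tilde f).
$$
\end{dfn}

By Lemma 2 and Theorem 1, $\chi_r$ is a well defined homomorphism. The
disk $D^{2n}$ misses the cocores, so $\Var(\psi)=0$ and
$\gamma_i(\tilde\psi)=0$. Thus by (C) the map $\iota_r$ is a
homomorphism into $\KV$, and $\chi_r\circ\iota_r=0$.

\noindent\underline{Remark}: These are the maps of \cite{KK}. For
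$\iota_r$ the definition is the same. The value of their $\chi_r(f)$ on
$[d_i]$ is Kreck's $\chi(\tilde f)[S_i]$. To find it one isotopes
$\tilde f$ until it fixes $S_i$, and reads off the derivative on the
normal bundle of $S_i$ in $\DF$ plus a trivial line. That bundle is the
normal bundle of $S_i$ in $\DF\times\R$, so the result is
$\gamma_i(\tilde f)$.

\begin{thm}
The group $\KV$ is trivial for $n=2$. For $n\geq3$ there is a central
extension
$$
0\to\Theta_{2n+1}\stackrel{\iota_r}{\lra}\KV
\stackrel{\chi_r}{\lra}\Rhom\to0 .
$$
\end{thm}
\begin{proof}
Let $n=2$ and $\Var(f)=0$. Then $\gamma_i(\tilde f)\in\pi_2(SO(3))=0$,
and $\Sigma(\tilde f)\simeq S^5$ by (C). By Theorem 2 and Lemma 2(a) the
class $[f]$ is trivial. From now on $n\geq3$.

1) {\it $\iota_r$ is injective, with central image.} If $[\psi]$ is
trivial, then $\tilde\psi$ extends over $W$, and (\ref{sum}) gives
$\Sigma_\psi\simeq\Sigma(\tilde\psi)\simeq S^{2n+1}$. Given any $f$, an
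isotopy moves the support of $\psi$ into a collar of $\partial F$ on
which $f$ is the identity. So $[\psi]$ commutes with $[f]$.

2) {\it The kernel of $\chi_r$ lies in the image of $\iota_r$.} Let
$\chi_r(f)=0$, and choose $\psi$ with $\Sigma_\psi=-\Sigma(\tilde f)$.
All $\gamma_i(\tilde f\tilde\psi)$ vanish, and
$\Sigma(\tilde f\tilde\psi)\simeq S^{2n+1}$ by (\ref{sum}). By Theorem 2
and Lemma 2(a) we have $[f]=[\psi]^{-1}$.

3) {\it $\chi_r$ is onto.} Let $x_1,\ldots,x_\mu\in S\pi_n(SO(n))$.
Choose smooth maps $\beta_i:S^n\to SO(n)$ with $S[\beta_i]=x_i$ which
are equal to $1$ on a disk $B\subset S^n$. Let $SO(n)$ act on $S^n$ as
the stabilizer of $*$. By Lemma 1, $\DF$ is a connected sum of copies of
$S^n\times S^n$ with $S_i=\{*\}\times S^n$, and we may form the sums
inside $S^n\times B$. Define $h$ on the $i$-th summand by
$$
h(u,v):=(\beta_i(v)u,\,v).
$$
This diffeomorphism fixes $S^n\times B$ and $S_i$ pointwise, and it
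twists the normal framing of $S_i$ by $\beta_i$. So $h\in\T$ and
$\gamma_i(h)=x_i$.

Since $h\in\T$, the inclusions of $h(F\times\{0\})$ and
$h(F\times\{1\})$ in $W$ are homology equivalences. By (B) there is a
diffeomorphism of $W=F\times I$ whose restriction $g$ to $\DF$ agrees
with $h$ on $F_+$. By uniqueness of collars we may assume that they
agree near $F_+$. Then $g^{-1}h=\tilde f$ for a diffeomorphism $f$ of
$F$.

The sphere $h(S_i)$ is null-homologous in $W$, and $g$ extends over $W$.
So $\tilde f(S_i)$ is null-homologous in $W$. By Lemma 2(b) we have
$\Var(f)=0$ and $\tilde f\in\T$, and therefore $g\in\T$. Theorem 1 now
gives
$$
\chi_r(f)[d_i]=\gamma_i(h)-\gamma_i(g)=x_i .
$$
\end{proof}

\section{Periodicity of open books}

Let $M_k$ be the open book with page $F$ and monodromy $\vf^k$. Cutting
it along two opposite pages shows that
$M_k\simeq W\cup_{\tilde\vf^k}(-W)$. The following statement is due to
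Stevens for $n\ne3,7$ and to Kauffman and Krylov in general. They state
it for simple open books, for which $M_d$ bounds a parallelizable
manifold (\cite{Stev}, Lemma 5).

\begin{cor}[cf.\ \cite{KK}, Theorem 4 and Corollary 2]
Let $n\geq3$ be odd. Suppose that $\Var(\vf^d)=0$ and that $M_d$ is
stably parallelizable. Then there is $\Sigma\in\Theta_{2n+1}$ such that
$M_{k+d}\simeq M_k\#\Sigma$ for all $k$. In particular $M_{k+d}$ is
homeomorphic to $M_k$.
\end{cor}
\begin{proof}
Put $h=\tilde\vf^d$, and regard $\DF\times\R$ as a neighborhood of the
common boundary of the two halves of $M_d$. The sphere $\phi_i$ bounds a
framed cocore in one half. The sphere $h\phi_i$ bounds a framed cocore
in the other half, once its last two vectors are rotated through the
angle $\pi$. Both are therefore standard, and $\phi_i\cdot\gamma_i(h)$
is isotopic to $\phi_i$ in $M_d$.

Comparing a framed sphere with a stable parallelization of $M_d$ gives
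an isotopy invariant in $\pi_n(SO)$. Twisting by $\gamma$ changes it by
the stable class of $\gamma$. So $\gamma_i(h)$ is stably trivial, that
is, it is a multiple of the class $\tau$ of the tangent bundle of
$S^{n+1}$. For odd $n$ we have $e(\tau)=\pm2$, whereas
$e(\gamma_i(h))=0$. Hence $\gamma_i(h)=0$. By Theorem 3, $\vf^d$ is
pseudo-isotopic to some $\psi$ supported in a disk, and the argument for
(\ref{sum}) gives $M_{k+d}\simeq M_k\#\Sigma_\psi$.
\end{proof}

\end{document}
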